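\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[PRV conjecture via a congruence]{A proof of the refined PRV conjecture via a congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Parthasarathy--Ranga Rao--Varadarajan conjecture, with Kumar's lower bound for the multiplicity, from textbook facts and one congruence. Classical invariant theory supplies the required invariants once the weights are multiplied by a large prime $p$. Lusztig's substitution $f_i\mapsto f_i^p/p!$ then removes the factor $p$.
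\end{abstract}
\maketitle

\section{Introduction}

This note contains an elementary proof of the PRV conjecture, a theorem of Kumar \cite{K1} and Mathieu \cite{M}, and of the refinement conjectured by Verma and established by Kumar \cite{K2}.

Let $G$ be a connected complex reductive group, $T\subset B$ a maximal torus and a Borel subgroup, and $W$ the Weyl group. Write $V(\lambda)$ for the irreducible representation of highest weight $\lambda$, and $W_\lambda$ for the stabilizer of $\lambda$ in $W$.

\begin{theorem}[PRV conjecture]\label{prv}
Given dominant weights $\lambda,\mu$ and $w\in W$, let $\nu$ be the dominant weight conjugate to $-\lambda-w\mu$. Then $V(\lambda)\otimes V(\mu)\otimes V(\nu)$ contains a nonzero $G$-invariant vector.
\end{theorem}

\begin{theorem}[Refinement]\label{refined}
In the same setting, let $m$ be the number of double cosets $W_\lambda uW_\mu$ in $W$ for which $-\lambda-u\mu$ is conjugate to $\nu$. Then
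\[
\dim\big(V(\lambda)\otimes V(\mu)\otimes V(\nu)\big)^G\ge m.
\]
\end{theorem}

The idea is as follows. The multiplicity is the dimension of a weight space in a quotient of $U(\mathfrak n^-)$, and each of the $m$ double cosets gives an explicit monomial of that weight. A linear relation among these monomials would persist modulo a large prime $p$ when all weights and exponents are multiplied by $p$. But invariant polynomials separate closed orbits, and this rules out the stretched relation.

The same argument recovers Kostant's strengthening of the conjecture \cite{K1,M}, and a known case of multiplicity one \cite[Lemma 4.1]{Ko}. Here $v_a$ denotes an extremal vector of weight $a$.

\begin{corollary}\label{kostant}
The submodule of $V(\lambda)\otimes V(\mu)$ generated by $v_\lambda\otimes v_{w\mu}$ contains $V(\nu)^*$ exactly once. If $\lambda+w\mu$ is dominant, so does the whole tensor product.
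\end{corollary}

The closest earlier proof is that of Theorem \ref{prv} by Montagard, Pasquier and Ressayre \cite{MPR}. They obtain an invariant for some multiple of $(\lambda,\mu,\nu)$ by a closed orbit argument, which they attribute mainly to Kostant and which opens our Step 2. To return to $(\lambda,\mu,\nu)$ they use the normality of $G$-orbit closures in $G/B\times G/B$ and the surjectivity of restriction of sections to them. We replace both theorems by a short computation, and obtain the refinement as well.

Other proofs also draw on a substantial theory. Those in \cite{K1,K2,M} use the cohomology of line bundles on Schubert varieties. Those in \cite[\S7]{Li1} and \cite[Theorem 8.1]{KRV} are deductions from the path model and its Littlewood--Richardson rule. Kiers \cite{Ki} uses the geometric Satake correspondence. We assume only the standard facts listed at the start of Section \ref{conj}; not even the Weyl character formula is needed.

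The substitution $f_i\mapsto f_i^p/p!$ and its compatibility with the Serre relations are due to Lusztig \cite[Lemma 8.6]{Lu}; see also \cite[\S1.2]{GK}. We prove what we need of it in Step 3. Littelmann \cite{Li2} used its quantum version to compare a representation with its stretches, and Kumar and Littelmann \cite{KL} showed that it underlies the Frobenius splitting of $G/B$. Our contribution is to combine it directly with the closed orbit argument.

\section{Proof of the conjecture}\label{conj}

Let $\alpha_i$ be the simple roots, $f_i\in\mathfrak n^-$ the Chevalley generators, and $U$ the $\Q$-subalgebra of $U(\mathfrak n^-)$ that they generate. Put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $r_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$. We use the following facts.
\begin{enumerate}
\item[(a)] The algebra $U$ is defined by the Serre relations $(\ad f_i)^{r_{ij}+1}f_j=0$, $i\ne j$ \cite[Ch.~VI]{Se}. If $v_\lambda$ is a highest weight vector, then $Uv_\lambda\simeq U/\sum_i Uf_i^{\lambda_i+1}$ is a $\Q$-form of the representation $V(\lambda)$ \cite[\S21.4]{H1}.
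\item[(b)] Orbits of a unipotent group on an affine variety are closed, and the maximal tori of a linear algebraic group are conjugate \cite[2.4.14, 6.4.1]{Sp}. The pointwise stabilizer in $W$ of a set of weights is generated by reflections \cite[\S1.12]{H2}.
\item[(c)] The invariant polynomials on a finite-dimensional $G$-module form a finitely generated algebra and separate closed orbits \cite[Ch.~1, \S2]{MFK}.
\end{enumerate}

Set $f_i^{(n)}=f_i^n/n!$. A \emph{monomial} is an expression $M=\pm f_{i_1}^{(n_1)}\cdots f_{i_l}^{(n_l)}$, and $M^{[p]}$ is the same expression with every exponent multiplied by $p$. Throughout, $p$ is an odd prime and $\Zp$ is the ring of rational numbers with denominator prime to $p$. By the Leibniz rule,
\begin{equation}\label{leibniz}
f_i^{(n)}(y_1\otimes\cdots\otimes y_p)=\sum_{n_1+\dots+n_p=n}f_i^{(n_1)}y_1\otimes\cdots\otimes f_i^{(n_p)}y_p.
\end{equation}

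Any $a\in W\lambda$ is reached from $\lambda$ by simple reflections that lower the weight at each stage. By $\mathfrak{sl}_2$-theory this gives a monomial $M_a$ such that $v_a:=M_av_\lambda$ has weight $a$, and each successive exponent is the largest that yields a nonzero vector. So only one term of \eqref{leibniz} survives at each stage of the computation
\begin{equation}\label{stretch}
M_a^{[p]}\,v_\lambda^{\otimes p}=v_a^{\otimes p}.
\end{equation}
Define $v_b=M_bv_\mu\in V(\mu)$ for $b\in W\mu$ in the same way. Let $c$ be the lowest weight of $V(\nu)$, and fix a nonzero $v_c\in Uv_\nu$ of that weight.

\begin{proof}[Proof of Theorem \ref{prv}]
Let $E=V(\lambda)\otimes V(\mu)\otimes V(\nu)$. Call $(a,b)\in W\lambda\times W\mu$ \emph{admissible} if $a+b+c=0$. By hypothesis, some $W$-conjugate of $(\lambda,w\mu)$ is admissible. To an admissible pair we attach a vector and a monomial,
\[
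x_{a,b}=v_a\otimes v_b\otimes v_c\in E,\qquad M_{a,b}=S(M_a)M_b,
\]
where $S$ is the anti-automorphism of $U$ with $S(f_i)=-f_i$.

\medskip
{\bf Step 1} We recall a classical description of the multiplicity (compare \cite{Ko,PRV}). Put
\[
I=\sum_i f_i^{\lambda_i+1}U+\sum_i Uf_i^{\mu_i+1},\qquad V=Uv_\lambda\otimes_\Q Uv_\mu.
\]
The quotient $V/\sum_i f_iV$ is the tensor product of the two factors over $U$, the first being made a right module by $S$. Thus (a) gives an isomorphism
\begin{equation}\label{quot}
V\Big/\sum_i f_iV\simeq U/I,\qquad Xv_\lambda\otimes Yv_\mu\mapsto S(X)Y.
\end{equation}
On the left, each irreducible summand of $V(\lambda)\otimes V(\mu)$ contributes just its highest weight line. The highest weight of $V(\nu)^*$ is $-c$, so the part of weight $-c$ has dimension $\dim E^G$. This part contains the class of $v_a\otimes v_b$, which corresponds to $M_{a,b}$. It therefore suffices to show that $M_{a,b}\notin I$.

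\medskip
{\bf Step 2} We construct invariants of large degree. By a \emph{form of degree $N$} we mean a $G$-invariant linear function on $E^{\otimes N}$ defined over $\Q$. Call it \emph{$p$-integral} if it takes values in $\Zp$ on all tensor products of $N$ vectors from the finite set
\[
\{v_\lambda\otimes Mv_\mu\otimes v_c : M\text{ a monomial}\}.
\]
Each form is $p$-integral for all but finitely many $p$, and tensor products of $p$-integral forms are $p$-integral.

{\bf Claim} Let $x=x_{a,b}$. For all large $N$ there is a form $F_N$ of degree $N$ with $F_N(x^{\otimes N})=1$, which is $p$-integral for every $p$ outside a finite set independent of $N$.

{\bf Proof} For $t\in\C$ the vector $tx$ is fixed by $T$. Its $B$-orbit is thus an orbit of a unipotent group, hence closed. Since $G/B$ is complete, its $G$-orbit is closed too.

Next, $gx=tx$ with $g\in G$ forces $t=1$. Indeed, $T$ and $g^{-1}Tg$ are maximal tori of the stabilizer $G_x$, so after multiplying $g$ on the right by an element of $G_x$ we may assume that $g$ normalizes $T$. Its class in $W$ then fixes $a,b,c$, so it is a product of reflections in roots $\alpha$ orthogonal to all three. For such $\alpha$ the root subgroups of $\pm\alpha$ fix $v_a$, because $a\pm\alpha$ is too long to be a weight of $V(\lambda)$. They likewise fix $v_b$ and $v_c$. These subgroups and $T$ generate a group containing $g$, so $gx=x$.

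By (c), for each root of unity $\zeta\ne1$ there is a homogeneous invariant polynomial $H$ with $H(\zeta x)\ne H(x)$. This means that $H(x)\neq0$ and $\zeta^{\deg H}\ne1$. Hence there are finitely many homogeneous invariants, equal to $1$ at $x$, whose degrees $d$ are positive and have greatest common divisor $1$. Polarizing gives invariant linear functions $F$ on these $E^{\otimes d}$ with $F(x^{\otimes d})=1$. We may choose them over $\Q$, since these conditions are linear equations with rational coefficients. Every large $N$ is a sum of copies of the degrees $d$, and we let $F_N$ be the corresponding tensor product. This proves the claim.

\medskip
{\bf Step 3} Let $A\subset U$ be the $\Zp$-span of the monomials; it is a subring. We show that the $f_i^{(p)}$ satisfy the Serre relations modulo $p$:
\begin{equation}\label{serre}
\big(\ad f_i^{(p)}\big)^{r+1}f_j^{(p)}\in pA\qquad(i\ne j,\ r=r_{ij}).
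\end{equation}
Let $D=\ad f_i$, and let $R$ be right multiplication by $f_i$. These operators commute, and $D+R$ is left multiplication by $f_i$. Hence
\[
\ad f_i^{(p)}=\frac{(D+R)^p-R^p}{p!}=\frac{D^p}{p!}+Z,\qquad\text{where}\quad Z=\sum_{0<k<p}\frac{D^kR^{p-k}}{k!\,(p-k)!}.
\]
The operators $D$, $R$, $Z$, $R^p/p!$ and $\ad f_i^{(p)}$ preserve $A$, and so $D^p/p!$ does too. In particular $D^p$ and $R^p$ map $A$ into $pA$. Every term of $Z^2$ has degree $2p$ and so contains one of them; thus $Z^2A\subset pA$. By the binomial theorem,
\[
\big(\ad f_i^{(p)}\big)^{r+1}f_j^{(p)}\equiv\Big(\frac{D^p}{p!}\Big)^{r}\Big(\frac{D^p}{p!}+(r+1)Z\Big)f_j^{(p)}\pmod{pA}.
\]
The operator on the right is divisible by $D^{rp+1}$ in $\Q[D,R]$. Since $D$ is a derivation and $D^{r+1}f_j=0$, we have $D^{rp+1}(f_j^p)=0$. This proves \eqref{serre}.

\medskip
{\bf Step 4} We now stretch relations.

{\bf Claim} Suppose $\sum_kq_kM_{a_k,b_k}\in I$, with $q_k\in\Q$ and $(a_k,b_k)$ admissible. Then for all large $p$, every $p$-integral form $F$ of degree $p$ satisfies
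\[
\sum_kq_kF\big(x_{a_k,b_k}^{\otimes p}\big)\in p\Zp.
\]

{\bf Proof} Let $\widetilde U$ be the free associative $\Q$-algebra on the letters $f_i$. By (a), the expression $\sum_kq_kM_{a_k,b_k}$ is equal in $\widetilde U$ to a rational linear combination of elements
\begin{equation}\label{three}
f_i^{\lambda_i+1}X,\qquad Xf_i^{\mu_i+1},\qquad X\big((\ad f_i)^{r_{ij}+1}f_j\big)Y,
\end{equation}
where $X,Y$ are words and $i\neq j$. Fix such an identity, and take $p$ so large that its coefficients, including the $q_k$, lie in $\Zp$.

Regroup the factors of $E^{\otimes p}$ and define $\phi:U\to\Q$ by $\phi(Y)=F(v_\lambda^{\otimes p}\otimes Yv_\mu^{\otimes p}\otimes v_c^{\otimes p})$. By \eqref{leibniz} and $p$-integrality, $\phi(A)\subset\Zp$. Since $F$ is invariant and every $f_i$ kills $v_c$,
\[
\phi\big(S(X)Y\big)=F\big(Xv_\lambda^{\otimes p}\otimes Yv_\mu^{\otimes p}\otimes v_c^{\otimes p}\big)\qquad(X,Y\in U).
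\]
So $\phi$ vanishes on $f_i^{p\lambda_i+1}U$ and on $Uf_i^{p\mu_i+1}$ by \eqref{leibniz}. Moreover $\phi(M_{a,b}^{[p]})=F(x_{a,b}^{\otimes p})$ by \eqref{stretch}; the signs agree because $p$ is odd.

Let $\psi:\widetilde U\to U$ be the algebra homomorphism with $\psi(f_i)=f_i^{(p)}$. Then $\phi\psi$ kills the first two kinds of element in \eqref{three}, and by \eqref{serre} it sends the third kind into $p\Zp$. Therefore $\sum_kq_k\,\phi\psi(M_{a_k,b_k})\in p\Zp$. Finally,
\[
\psi\big(f_i^{(n)}\big)=\frac{(pn)!}{n!\,(p!)^n}\,f_i^{(pn)},\qquad
\frac{(pn)!}{n!\,(p!)^n}=\prod_{l=1}^n\binom{lp-1}{p-1}\equiv1\pmod p.
\]
Hence $\phi\psi(M_{a,b})\equiv\phi(M_{a,b}^{[p]})=F(x_{a,b}^{\otimes p})$ modulo $p\Zp$, and the claim follows.

If $M_{a,b}$ were in $I$, this claim and the forms $F_p$ of Step 2 would give $1\in p\Zp$ for large $p$. So $M_{a,b}\notin I$.
\end{proof}

\section{Proof of the refinement}

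\begin{proof}[Proof of Theorem \ref{refined}]
Sending $W_\lambda uW_\mu$ to the orbit of $(\lambda,u\mu)$ identifies double cosets with $W$-orbits in $W\lambda\times W\mu$. So there are $m$ admissible pairs $(a_k,b_k)$, no two conjugate under $W$. By Step 1 it suffices to show that the $M_{a_k,b_k}$ are linearly independent modulo $I$. Suppose instead that $\sum_kq_kM_{a_k,b_k}\in I$ with, say, $q_1=1$. Write $x_k=x_{a_k,b_k}$.

For $k\ne1$ the orbit $Gx_1$ misses the line $\C x_k$. Indeed, if $gx_1=tx_k$, then $t\neq0$ and $g^{-1}Tg$ fixes $x_1$. As in Step 2 we may assume that $g$ normalizes $T$. Its class in $W$ then carries $(a_1,b_1)$ to $(a_k,b_k)$, which is impossible.

Let $\pi:E\to\C^n$ be given by generators of the algebra of invariants. All the orbits $G\cdot tx_k$ are closed, so by (c) the point $\pi(x_1)$ lies outside $\bigcup_{k\ne1}\pi(\C x_k)$. This union is Zariski closed, since a polynomial map $\C\to\C^n$ is constant or finite. Hence some invariant polynomial vanishes on the lines $\C x_k$, $k\ne1$, but not at $x_1$. One of its homogeneous components does the same. As in Step 2 we obtain a form $F'$, of some degree $e$, with
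\[
F'(x_1^{\otimes e})=1,\qquad F'(x_k^{\otimes e})=0\quad(k\ne1).
\]
Let $F_N$ be the forms of Step 2 for $x_1$. For large $p$, the form $F=F'\otimes F_{p-e}$ is $p$-integral of degree $p$, and $\sum_kq_kF(x_k^{\otimes p})=1$. This contradicts Step 4.
\end{proof}

\section{Relation to Kostant--Kumar modules}

The submodule $K$ generated by $v_\lambda\otimes v_{w\mu}$ is known as a Kostant--Kumar module. Since our monomials come from explicit vectors, the proof locates a copy of $V(\nu)^*=V(-c)$ inside it.

\begin{proof}[Proof of Corollary \ref{kostant}]
Let $(a,b)$ be an admissible conjugate of $(\lambda,w\mu)$. The vector $v_a\otimes v_b$ also generates $K$, and it has weight $-c$. Since $M_{a,b}\notin I$, \eqref{quot} shows that it lies outside $\mathfrak n^-K$. Thus $V(-c)$ occurs in $K$. It occurs only once, because a homomorphism $K\to V(-c)$ must send the generator into the highest weight line.

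If $\lambda+w\mu$ is dominant, it equals $-c$. By \eqref{quot}, the part of weight $-c$ in $V/\sum_if_iV$ is spanned by the classes of vectors $v_\lambda\otimes y$, where $y$ has weight $w\mu$. That weight space of $V(\mu)$ is a line, so the multiplicity in the tensor product is exactly $1$.
\end{proof}

\end{document}
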